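\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\gon}{\operatorname{gon}}

\title[Automorphisms of symmetric Fermat quotients]{Symmetric Fermat quotients have trivial\\ automorphism group: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D_n$ be the quotient of the Fermat curve of degree $n$ by the
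permutations of the three coordinates. Its Jacobian has complex
multiplication. Tafazolian proved that $D_n$ has trivial geometric
automorphism group when $n\ge11$ is prime to six, using Lim's
determination of the endomorphism algebra of the Fermat Jacobian.
We give a short proof from the residue theorem and an explicit plane
equation. It applies to every odd $n\ge11$, and it also shows that
$D_n$ has gonality $\lfloor n/3\rfloor$ and a single gonality pencil.
\end{abstract}

\maketitle

\section{Introduction}

A question of Moonen and Oort \cite[Question~6.2]{MO} is whether a
curve of genus at least four can have both a Jacobian with complex
multiplication (CM) and a trivial automorphism group. Bouchet,
Hanselman, Pieper and Schiavone showed that such curves exist in genus
four; see \cite[\S1]{Taf} for the history. Tafazolian \cite{Taf} then
found explicit examples among the quotients of Fermat curves. We give
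an elementary proof of his main theorem.

Let $F_n\subset\mathbb P^2$ be the curve $X^n+Y^n+Z^n=0$, and let
$D_n=F_n/S_3$ be the smooth projective curve obtained by dividing out
the coordinate permutations. Gonality is understood over $\C$.

\begin{introthm}[Symmetric quotients of odd degree]\label{thm:A}
Let $n\ge11$ be odd. Then $D_n$ is a curve over $\Q$ with CM Jacobian,
and
\[
 g(D_n)=\left\lceil\frac{(n-1)(n-5)}{12}\right\rceil,\qquad
 \gon(D_n)=\left\lfloor\frac n3\right\rfloor,\qquad
 \Aut_{\C}(D_n)=\{1\}.
\]
\end{introthm}

If $\gcd(n,6)=1$, then $(n-1)(n-5)/12$ is an integer and we recover
\cite[Theorem~A]{Taf} in full. The gonality and the odd multiples of
three are not covered there, and they come at no extra cost. We do not
discuss the metacyclic quotients or the genus-five isogeny that are
also studied in \cite{Taf}.

The difficulty lies in the automorphism group. The proof in \cite{Taf}
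rests on Lim's theorem \cite[Theorem~A]{Lim} that, for $n>3$ prime to
six, the algebra $\End^0(\Jac F_n)$ is spanned by automorphisms of
$F_n$. Together with the description of $\Aut(F_n)$ in \cite{Tz}, this
makes any automorphism of $D_n$ diagonal in a basis of Schur
differentials. The eigenvalues are then compared by classifying certain
quadratic relations and using two tables of Schur polynomials.

Our argument uses none of these ingredients. The field $\C(D_n)$ has
generators $x,y$ such that, up to a common factor, the holomorphic
differentials are spanned by the monomials $x^iy^j$ with
$2i+3j\le n-6$. The residue theorem, applied to a product of linear
factors, shows that $x$ defines the only pencil of least degree. It
follows that every automorphism is a projective linear transformation
of $x$ and $y$. A few coefficients of the plane equation then force it
to be the identity.

Several of the ideas are borrowed. The description of the invariant
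differentials and of the function field in Section~\ref{sec:quotient}
follows \cite[\S2]{Taf}, in different coordinates, and we include the
proofs. The genus is also contained in the formulas of Re \cite{Re},
and the CM property of Fermat Jacobians is classical \cite{KR}. Our use
of residues is the Cayley--Bacharach property of the fibres of a pencil,
a standard tool for gonality \cite{BCD}, \cite[\S2]{HLU}.
Proposition~\ref{prop:pencil} is close to the general theorems of
Kawaguchi \cite{Kaw} and of Castryck and Cools \cite[Theorem~6.1]{CC}
on gonality pencils of curves on toric surfaces. Step~1 of the final
proof amounts to reading scrollar invariants from a Newton polygon, as
is done in \cite{CC}. We do not invoke these results. Controlling
automorphisms through a unique linear series is an old method, familiar
from hyperelliptic curves and smooth plane curves; for a recent use
in positive characteristic see \cite{BBTZ}.

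\section{The symmetric quotient and its plane model}\label{sec:quotient}

Throughout, $n=2m+1\ge11$ and $k=\lfloor n/3\rfloor$, so that $m\ge5$
and $k\ge3$. We abbreviate $F=F_n$ and $D=D_n$. With $e_1,e_2,e_3$ the
elementary symmetric polynomials in $X,Y,Z$, define functions on $D$ by
\[
 x=-\frac{e_2}{e_1^2},\qquad y=\frac{e_3-e_1e_2}{e_1^3}.
\]
Give the monomial $x^iy^j$ the \emph{weight} $2i+3j$. Let
$L_w\subset\C(D)$ be the span of the monomials of weight at most $w$.

\subsection{Differentials, genus and complex multiplication}

\begin{lemma}\label{lem:forms}
There is a nonzero differential $\omega$ on $D$ such that
$H^0(D,\Omega^1)=L_{n-6}\,\omega$. The genus of $D$ is
$\lceil(n-1)(n-5)/12\rceil$, and $\Jac D$ has CM.
\end{lemma}

\begin{proof}
By adjunction, the map
\[
 G\longmapsto\omega_G=\Res_F
 \frac{G\,(X\,dY\wedge dZ+Y\,dZ\wedge dX+Z\,dX\wedge dY)}{X^n+Y^n+Z^n}
\]
identifies the homogeneous polynomials of degree $n-3$ with
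$H^0(F,\Omega^1)$, and $\omega_G/\omega_{G'}=G/G'$. The holomorphic
differentials on $D$ are the $S_3$-invariant ones on $F$. The two-form
in the numerator is alternating, so these correspond to the alternating
$G$. Such a $G$ is the product of $\Delta=(X-Y)(X-Z)(Y-Z)$ and a
symmetric polynomial of degree $n-6$. The symmetric polynomials are the
polynomials in $e_1$, $-e_2$ and $e_3-e_1e_2$. Hence the first assertion
holds with $\omega=\omega_{\Delta e_1^{n-6}}$.

There are $m(2m-1)$ monomials $X^{a-1}Y^{b-1}Z^{c-1}$ with $a,b,c\ge1$
and $a+b+c=n$. The number with a repeated exponent is $3m$ if
$3\nmid n$, and $3m-2$ if $3\mid n$. The others form orbits of size six,
each contributing one alternating polynomial to a basis. So $g(D)$ is
$m(m-2)/3=(n-1)(n-5)/12$ in the first case, and is larger by $1/3$ in
the second.

The diagonal group $\mu_n^3$ acts on the differential of
$X^{a-1}Y^{b-1}Z^{c-1}$ through the character $(a,b,c)$, and on its
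complex conjugate through $(n-a,n-b,n-c)$. These $2g(F)$ characters of
$H^1(F,\C)$ are distinct. Thus the image of $\Q[\mu_n^3]$ in
$\End^0(\Jac F)$ is a commutative semisimple algebra of dimension
$2g(F)$, which says that $\Jac F$ has CM. This property passes to
quotient abelian varieties, and so to $\Jac D$.
\end{proof}

\subsection{The plane equation}
Let $c_j(x)$ be the coefficient of $T^{n-3j}$ in the power series
$(1-T)^{-j}(1-xT^2)^{-j}$, and put
\begin{equation}\label{eq:N}
 N(x,y)=\frac1n+\sum_{j=1}^{k}c_j(x)\,\frac{y^j}{j}.
\end{equation}
In particular $c_1(x)=1+x+\dots+x^{m-1}$. For $n=11$, for instance,
\[
 N=\tfrac1{11}+(1+x+x^2+x^3+x^4)\,y+(3+4x+3x^2)\,y^2+(2+x)\,y^3 .
\]

\begin{lemma}\label{lem:model}
The polynomial $N$ is irreducible over $\C$, and $D$ is the smooth
projective model over $\Q$ of the curve $N(x,y)=0$. Moreover:
\begin{enumerate}
\item $N$ has total degree $m$. Its only term of total degree $m$, and
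its only term divisible by $x^{m-1}$, is $x^{m-1}y$.
\item $N$ has degree $k$ in $y$, so the function $x$ has degree $k$ on
$D$. For every $x_0\in\C$ the polynomial $N(x_0,y)$ has degree at
least two.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in the affine plane $X+Y+Z=1$, on which $x$ and $y$ are
algebraically independent polynomials. There we have
\begin{equation}\label{eq:cubic}
 (1-XT)(1-YT)(1-ZT)=(1-T)(1-xT^2)-yT^3 .
\end{equation}
Take logarithms, as in the usual proof of Waring's formula:
\[
 \sum_{r\ge1}(X^r+Y^r+Z^r)\frac{T^r}{r}
 =-\log(1-T)-\log(1-xT^2)
 +\sum_{j\ge1}\frac{y^jT^{3j}}{j\,(1-T)^j(1-xT^2)^j}.
\]
Since $n$ is odd, the coefficient of $T^n$ gives
$X^n+Y^n+Z^n=nN(x,y)$. A factorization of $N$ would therefore factor an
affine equation of the smooth curve $F$, so $N$ is irreducible. By
\eqref{eq:cubic}, $\Q(F)$ is the splitting field of a cubic over its
subfield $\Q(x,y)$. This subfield thus has index at most six and is
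fixed by $S_3$, so it equals $\Q(F)^{S_3}$. This gives the model.

(1) A term $x^iy^j$ of $N$ with $j\ge2$ has $2i+3j\le n$, and hence
$i+j\le(n-j)/2<m$ and $i<m-1$. The remaining terms are $1/n$ and those
of $c_1(x)y$.

(2) If $n=3k$ or $n=3k+1$, then $c_k$ is a nonzero constant. If
$n=3k+2$, then
\[
 c_k=\binom{k+1}{2}+kx,\qquad
 c_{k-1}=\binom{k+3}{5}+(k-1)\binom{k+1}{3}x+(k-1)\binom k2x^2 .
\]
At the only root $x=-(k+1)/2$ of $c_k$, the value of $c_{k-1}$ is
$\binom{k+3}{5}+k(k^2-1)^2/24>0$. So $N(x_0,y)$ always has degree at
least $k-1\ge2$.
\end{proof}

\section{The gonality pencil and the automorphism group}\label{sec:aut}

\subsection{Functions of small degree}

\begin{proposition}\label{prop:pencil}
Let $f\in\C(D)$ be nonconstant of degree $d\le k$. Then $d=k$, and $f$
is a M\"obius transform of $x$.
\end{proposition}

\begin{proof}
For all but finitely many $t\in\C$, the fibre $\Gamma=f^{-1}(t)$
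consists of $d$ distinct points at which $\omega$ does not vanish and
at which $(x,y)$ takes distinct values in $\C^2$. For $\psi\in L_{n-6}$,
the residue theorem applied to $\psi\omega/(f-t)$ gives
\[
 \sum_{P\in\Gamma}\psi(P)\,\frac{\omega}{df}(P)=0 .
\]
Hence no element of $L_{n-6}$ is nonzero at exactly one point of
$\Gamma$.

Fix $P\in\Gamma$, and let $r$ be the number of $Q\in\Gamma$ with
$x(Q)\ne x(P)$. The function
\[
 \prod_{\substack{Q\in\Gamma\\ x(Q)\ne x(P)}}\bigl(x-x(Q)\bigr)
 \prod_{\substack{Q\in\Gamma\setminus\{P\}\\ x(Q)=x(P)}}\bigl(y-y(Q)\bigr)
\]
is nonzero at $P$ and vanishes on the rest of $\Gamma$. It lies in $L_w$
for $w=2r+3(d-1-r)$. Therefore $w\ge n-5$, that is,
\[
 0\le r\le 3d+2-n .
\]
As $n\ge3k$, this forces $d=k$. It also gives $r<k/2$: the upper bound
is $0$ for $n=11$, is $1$ for $n=13$, and is at most $2$ for $n\ge15$,
when $k\ge5$. So each value of $x$ on $\Gamma$ is taken at more than
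half of the points of $\Gamma$. Thus $x$ is constant on $\Gamma$, and
since $x$ has degree $k$, the divisor $\Gamma$ is a fibre of $x$.

Take two such fibres $f^{-1}(t_1)=x^{-1}(s_1)$ and
$f^{-1}(t_2)=x^{-1}(s_2)$. The functions $(f-t_1)/(f-t_2)$ and
$(x-s_1)/(x-s_2)$ have the same divisor, so they are proportional.
\end{proof}

\subsection{The action on the plane model}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Lemmas~\ref{lem:forms} and~\ref{lem:model} and
Proposition~\ref{prop:pencil} give everything except the automorphism
group. Let $\beta\in\Aut_{\C}(D)$, and write $x'=\beta^*x$,
$y'=\beta^*y$ and $\beta^*\omega=\varphi\omega$. Since $x'$ has degree
$k$, Proposition~\ref{prop:pencil} gives
\[
 x'=\frac{Ax+B}{q},
\]
where $q=q(x)$ and $Ax+B$ form a basis of the polynomials in $x$ of
degree at most one.

\smallskip
\noindent\emph{Step 1. $y'=(\alpha y+\gamma x+\delta)/q$ for constants
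$\alpha\ne0$, $\gamma$ and $\delta$.}
A polynomial of weight at most $n-6$ has degree less than $k$ in $y$,
and $1,y,\dots,y^{k-1}$ are linearly independent over $\C(x)$. Comparing
the expansions of $\psi$ and $x^r\psi$ in these powers of $y$, we see
that
\begin{equation}\label{eq:shift}
 \psi\in L_{n-6}\ \text{ and }\ x^r\psi\in L_{n-6}
 \quad\Longrightarrow\quad \psi\in L_{n-6-2r}.
\end{equation}
Since $\beta^*$ preserves holomorphic differentials,
$\varphi\,G(x',y')\in L_{n-6}$ for every polynomial $G$ of weight at
most $n-6=2m-5$. Both $1/q$ and $x/q$ are linear combinations of $1$ and
$x'$. Hence $L_{n-6}$ contains the four functions
\[
 \frac{\varphi}{q^{m-3}},\qquad x^{m-3}\frac{\varphi}{q^{m-3}},\qquad
 \frac{\varphi y'}{q^{m-4}},\qquad x^{m-4}\frac{\varphi y'}{q^{m-4}} .
\]
By \eqref{eq:shift}, the first lies in $L_1=\C$ and the third lies in
$L_3=\langle1,x,y\rangle$. Their ratio is $qy'$, so
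$qy'=\alpha y+\gamma x+\delta$. Here $\alpha\ne0$, because $x'$ and $y'$
generate $\C(D)\ne\C(x)$.

\smallskip
\noindent\emph{Step 2. $q$ is constant.}
By Step~1, $\beta$ comes from an invertible projective linear
transformation of the $(x,y)$-plane. This transformation preserves the
irreducible curve $N=0$ of degree $m$. So for some $\kappa\ne0$ we have
an identity of polynomials
\begin{equation}\label{eq:invariant}
 q^m\,N\!\left(\frac{Ax+B}{q},\frac{\alpha y+\gamma x+\delta}{q}\right)
 =\kappa N(x,y).
\end{equation}
Suppose that $q$ has a root $x_0$. At $x=x_0$ only the term of total
degree $m$ survives on the left, and Lemma~\ref{lem:model}(1) gives
\[
 (Ax_0+B)^{m-1}(\alpha y+\gamma x_0+\delta)=\kappa N(x_0,y).
\]
This contradicts Lemma~\ref{lem:model}(2). We may therefore take $q=1$,
and then $A\ne0$.

\smallskip
\noindent\emph{Step 3. $\beta$ is the identity.}
We compare coefficients in \eqref{eq:invariant}, using
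Lemma~\ref{lem:model}(1). The coefficient of $x^m$ gives
$A^{m-1}\gamma=0$, so $\gamma=0$. The terms divisible by $x^{m-1}$ then
give $A^{m-1}(\alpha y+\delta)=\kappa y$, so $\delta=0$. By
\eqref{eq:N}, setting $y=0$ gives $\kappa=1$, and the coefficient of $y$
gives
\[
 \alpha\,c_1(Ax+B)=c_1(x)=1+x+\dots+x^{m-1}.
\]
The similarity $z\mapsto Az+B$ of $\C$ thus permutes the roots of $c_1$,
which are $m-1\ge4$ distinct points of the unit circle. It must preserve
that circle and its centre, so $B=0$. The constant and linear terms of
the last identity now give $\alpha=A=1$. Hence $x'=x$ and $y'=y$. As $x$
and $y$ generate $\C(D)$, we conclude that $\beta=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBTZ}
D.~Bartoli, H.~Borges, M.~Timpanella and G.~Zini,
\emph{Maximal curves with trivial automorphism group},
arXiv:2610.35788.

\bibitem{BCD}
F.~Bastianelli, R.~Cortini and P.~De Poi,
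\emph{The gonality theorem of Noether for hypersurfaces},
J. Algebraic Geom. \textbf{23} (2014); arXiv:1102.4550.

\bibitem{CC}
W.~Castryck and F.~Cools,
\emph{Linear pencils encoded in the Newton polygon},
Int. Math. Res. Not. IMRN (2017); arXiv:1402.4651.

\bibitem{HLU}
J.~Hotchkiss, C.~C.~Lau and B.~Ullery,
\emph{The gonality of complete intersection curves},
J. Algebra \textbf{560} (2020); arXiv:1706.08169.

\bibitem{Kaw}
R.~Kawaguchi,
\emph{The gonality and the Clifford index of curves on a toric surface},
J. Algebra \textbf{449} (2016); arXiv:1310.5213.

\bibitem{KR}
N.~Koblitz and D.~Rohrlich,
\emph{Simple factors in the Jacobian of a Fermat curve},
Canad. J. Math. \textbf{30} (1978), 1183--1205.

\bibitem{Lim}
C.-H.~Lim,
\emph{Endomorphisms of Jacobian varieties of Fermat curves},
Compositio Math. \textbf{80} (1991), 85--110.

\bibitem{MO}
B.~Moonen and F.~Oort,
\emph{The Torelli locus and special subvarieties},
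Handbook of Moduli, Vol.~II, International Press, 2013, 549--594.

\bibitem{Re}
R.~Re,
\emph{Supersingular quotients of Fermat curves},
Finite Fields Appl. \textbf{15} (2009).

\bibitem{Taf}
S.~Tafazolian,
\emph{Fermat quotients with CM Jacobians and trivial automorphism group},
arXiv:2611.08176.

\bibitem{Tz}
P.~Tzermias,
\emph{The group of automorphisms of the Fermat curve},
J. Number Theory \textbf{53} (1995), 173--178.

\end{thebibliography}

\end{document}
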